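\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\newtheorem{theor}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}[lem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Gc}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\HS}{{\rm HS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

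\title[Arnol'd diffusion for linear waves]{Arnol'd diffusion for linear waves\\ in Diophantine quasiperiodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a Gevrey quasiperiodic potential with Diophantine frequencies, high-frequency quantum waves follow a corrected free flow up to stretched exponential times. We show that in dimension $d\ge2$ this Nehoro\v sev-type theorem cannot be extended to all times. For a fixed Diophantine frequency matrix, we construct potentials $V_\kappa$, bounded in a Gevrey class, in which waves of all energies between a fixed constant and $\kappa^2$ lose one component of their momentum by time $\exp(C\kappa^\sigma)$. Their asymptotic velocity in that direction is smaller than any prescribed power of $1/\kappa$, and almost no plane wave in a fixed cone continues to a nearby Bloch wave. Hence the high-energy KAM theorem of dimension one has no uniform analogue in higher dimensions under a Diophantine condition alone.
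\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of the main results}

\subsection{General overview}
Let $\Lc=-\triangle+V$ be a Schr\"odinger operator on $L^2(\R^d)$ with a quasiperiodic potential. At high energy $V$ is a small perturbation, and one asks whether a wave keeps its direction forever. In dimension one, KAM theory gives a positive answer for analytic potentials with Diophantine frequencies \cite{DS,E}. Above a threshold depending only on the Diophantine constants and on the analytic norm of $V$, the spectrum is absolutely continuous and most plane waves continue to exact Bloch waves.

Two kinds of results are known in higher dimensions. The first holds for all times but needs more than a Diophantine condition. Bloch waves and ballistic transport at high energy were obtained in \cite{KS,KLSS} for a class of trigonometric polynomials in the plane. They were obtained in \cite{KPS,KPS2} in every dimension, for trigonometric polynomials with generic frequencies. The second kind needs only a Diophantine condition and Gevrey regularity, but holds for finite times. Duerinckx, Gloria and Shirley \cite{DGS} proved that non-resonant waves of frequency $\kappa\gg1$ remain close to a Fourier multiplier flow, and travel ballistically, up to time $\exp(\kappa^{1/s})$ for some $s>0$. Their constants depend only on the Diophantine and Gevrey data. Ballistic transport was expected to persist for all times, although they point out that an analogue of Arnol'd diffusion \cite{A} could stand in the way \cite[Section~2.2]{DGS}.

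We prove that such an instability does occur under the hypotheses of \cite{DGS}. The time restriction in their high-frequency result is therefore necessary, and stretched exponentials are the correct scale. The instability is also much stronger than in Hamiltonian mechanics, where it only affects the small complement of the KAM tori: here it affects essentially all initial data.

Section~\ref{sec:res} contains the statements and Section~\ref{sec:method} describes the method. The potential is built in Sections~\ref{sec:modes} and~\ref{sec:constr}, and its flow is studied in Section~\ref{sec:flow}.

\subsubsection*{Notation}
\begin{enumerate}[$\bullet$]
\item We set $\T=\R/\Z$ and write $\|\cdot\|_\T$ for the distance to $\Z$. The Gevrey norm of a function on $\T^M$ is $\|f\|_{\Gc^\gamma}=\sum_{\xi\in\Z^M}e^{|\xi|^\gamma}|\hat f(\xi)|$.
\item On $\R^2$ we set $\hat u(k)=\int e^{-ik\cdot x}u$ and $d^*k=(2\pi)^{-2}dk$.
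\item $\|\cdot\|$ is the $L^2$ norm or the operator norm, and $\|\cdot\|_Q$ is the $L^2$ norm over $Q$. The Hilbert--Schmidt and trace norms are $\|\cdot\|_\HS$ and $\|\cdot\|_1$.
\item Constants $C,c>0$, and those implicit in $\lesssim$ and $\simeq$, depend only on $\alpha$ and $\sigma$ below. They may change from line to line.
\end{enumerate}

\subsection{Quantum waves in a quasiperiodic potential}\label{sec:res}
We work in the plane; see Remarks~\ref{rems} for $d\ge3$.
\begin{enumerate}[\quad(QP)]
\item[(QP)] \emph{Quasiperiodic setting:} Let $\alpha$ be Diophantine, that is, $\|n\alpha\|_\T\ge c|n|^{-\tau}$ for all $n\neq0$. Given $\beta=(\beta_1,\beta_2)\in[0,1]^2$ and a real function $\tilde V$ on $\T^6$, set
\[F=\begin{pmatrix}1&\alpha&\beta_1&\beta_2&0&0\\0&0&0&0&1&\alpha\end{pmatrix},\qquad \Lc=-\triangle+\tilde V(\omega+F^Tx),\qquad\omega\in\T^6.\]
\end{enumerate}
For almost every $\beta$, the Borel--Cantelli lemma gives $|F\xi|\ge c_\beta|\xi|^{-r_0}$ on $\Z^6\setminus\{0\}$ for some $r_0$. This is the Diophantine condition of \cite{DGS}. We write $\E$ and $\mathbb P$ for the Haar measure on $\omega$, and we consider the time-averaged momentum
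\[\bar P^t=\frac1t\int_0^te^{is\Lc}Pe^{-is\Lc}\,ds,\qquad P=-i\partial_{x_1}.\]
For the free flow, $\bar P^t=P$ at all times.

\begin{theor}[Arnol'd diffusion]\label{th}
In the setting {\rm(QP)}, there are a constant $E_0$ and a real potential $\tilde V_0\in\Gc^{1/4}$, depending only on the first two angles, with the following property. Given $0<\sigma\le1$ and $A\ge1$, there is $0<\gamma\le\frac14$ such that, for almost every $\beta$ and every large enough integer $\kappa$, some real $\tilde V_\kappa$ satisfies
\[\|\tilde V_\kappa-\tilde V_0\|_{\Gc^\gamma}\le\exp(-\kappa^\sigma),\]
and the associated operator $\Lc$ satisfies
\begin{equation}\label{eq:main}
\E\big[\|\bar P^t\one_{[E_0,\kappa^2]}(\Lc)u\|^2\big]\le\kappa^{-A}\|\hat u\|_{L^\infty}^2
\end{equation}
for all $u\in L^2(\R^2)$ and all $t\ge T_\kappa:=\exp(C\kappa^\sigma)$.
\end{theor}

In particular, a wave packet launched with speed of order $\kappa$ ends up with speed $O(1/\kappa)$ in the direction $x_1$. No effective flow of the kind constructed in \cite{DGS} can follow it up to time $T_\kappa$.

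\begin{coro}[Breakdown of ballistic transport across the layers]\label{cor1}
Let $\Lc$ be as in Theorem~\ref{th}. Let $u^\circ$ be a Schwartz function with $\|u^\circ\|=1$, with $\|\hat u^\circ\|_{L^\infty}^2\le\kappa^{A-2}$, and with $\hat u^\circ$ supported in $\frac\kappa4\le|k|\le\frac\kappa2$. Then $u^t=e^{-it\Lc}u^\circ$ satisfies
\[\E\big[\|x_1u^t\|^2\big]^{\frac12}\le\|x_1u^\circ\|+C\kappa^{-1}t\qquad\text{for all }t\ge T_\kappa.\]
If in addition $k_1\ge\frac12|k|$ on the support of $\hat u^\circ$, then for every real symbol $\Omega$,
\[\mathbb P\Big[\sup_{0\le t\le T_\kappa}\|u^t-e^{-it\Omega(-i\nabla)}u^\circ\|\le\tfrac1{10}\Big]\lesssim\kappa^{-4}.\]
\end{coro}

Bloch waves of momentum $k$ correspond to eigenfunctions of the fibered operator $\Lc_k=(k-iF\nabla)^2+\tilde V$ on $L^2(\T^6)$, and the plane wave corresponds to the constant $1$. A KAM theorem would provide eigenfunctions close to $1$ for most large $k$. The opposite happens here.

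\begin{coro}[Destruction of Bloch waves]\label{cor2}
Let $\Lc$ be as in Theorem~\ref{th}. Consider the set of $k$ with $C\le|k|\le\frac\kappa2$ and $|k_1|\ge\frac12|k|$ for which $\Lc_k$ has an eigenfunction $\psi$ with $\|\psi-1\|_{L^2(\T^6)}\le\frac1{10}$. This set is contained in a set of Lebesgue measure $\lesssim\kappa^{-A}$.
\end{coro}

\begin{rems}\label{rems}\mbox{}
\begin{enumerate}[$\bullet$]
\item \emph{Failure of KAM.} The matrix $F$ is fixed and the $\tilde V_\kappa$ are bounded in $\Gc^\gamma$. So no energy threshold depending only on $F$ and on the Gevrey norm can guarantee that most plane waves continue to nearby Bloch waves.
\item \emph{Higher dimensions.} For $d\ge3$, take the same potentials, independent of $x_3,\dots,x_d$. By separation of variables, the loss of momentum persists for data whose frequencies $(k_1,k_2)$ are as in Corollary~\ref{cor1}.
\item \emph{What is not proved.} As in the classical examples of instability \cite{MS}, the perturbation depends on $\kappa$. We do not construct one potential that is unstable at arbitrarily high energies. We make no claim on the velocity along $x_2$, on analytic potentials, or on the small coupling regime of \cite{DGS} with fixed initial data.
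\end{enumerate}
\end{rems}

\section{General method and relation to the literature}\label{sec:method}

\subsection{General method: guided modes as mirrors}
A Diophantine condition allows rationally independent frequencies to be collinear. The potential may then have a strong layered part $V_0(x_1)$ with localized states. However large the energy is, these states are present on the energy shell as modes guided along $x_2$. The proof has four steps.
\begin{enumerate}[(S1)]
\item \emph{Guided modes.} We build $V_0$ from the almost Mathieu operator. The transverse energies of its guided modes sweep an interval as the phase varies. Every energy is thus resonant with some guides, with any prescribed accuracy.
\item \emph{Coupling.} We add a potential $\e W$, periodic in $x_2$, which couples each open transverse channel to some resonant guides. Such a guide acts as a mirror for that channel.
\item \emph{Short boxes.} On lengths slightly below $\e^{-2}$, the coupling is usually a small relative perturbation. This follows by averaging over two energies and needs no other information on the spectrum of the layered operator. We deduce that if the resonant guides were absorbing, any wave carrying a current would be absorbed.
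\item \emph{Removing the absorption.} We detune the guides by a weak potential with Cauchy distributed amplitudes. Averaging over these amplitudes gives less transport than absorption does. The Gevrey norm only allows polynomially many amplitudes, but a wave meets only polynomially many resonant guides. The frequency $\beta_2$ assigns different amplitudes to different guides.
\end{enumerate}

\subsection{Comparison to the literature}
The strong Diophantine condition of \cite{KPS} rules out collinear independent frequencies. Theorem~\ref{th} suggests that this restriction reflects a real obstruction. Localization at low energy for continuum quasiperiodic operators goes back to \cite{FSW}. We only use the localization theorem for the almost Mathieu operator \cite{J}, together with Aubry duality in the spirit of \cite{P}.

Rare, almost perfect mirrors were used in \cite{SS} to exclude absolutely continuous spectrum in dimension one. In physics, \cite{LCGG} studies the effect of coupling localized and extended quasiperiodic chains, and \cite{DH} reports a diffusive phase for three-dimensional quasiperiodic potentials of intermediate strength.

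The identification of Cauchy disorder with absorption is due to Lloyd \cite{L}, and absorbing ports are akin to B\"uttiker's probes \cite{B}. The inequality in Lemma~\ref{lem:S}(iii) is the Cauchy case of the single-port comparison proved in \cite{O} for the planar Anderson model; we include a short proof. Random amplitudes on small cells of the torus appear in \cite{C}.

\section{Guided modes of the layered potential}\label{sec:modes}

For $\theta\in\T$, write $\theta_n=\theta+n\alpha$. By \cite{J}, for Diophantine $\alpha$ and almost every $\theta$, the operator
\[(\mathcal A_\theta a)_n=-a_{n+1}-a_{n-1}+4\cos(2\pi\theta_n)a_n\]
has a basis of exponentially decaying eigenfunctions in $\ell^2(\Z)$. Fix such a phase $\theta^\circ$ that also satisfies $\|2\theta^\circ+n\alpha\|_\T\gtrsim(1+|n|)^{-2}$ for all $n$. Fix a real eigenfunction $z$ with eigenvalue $E_*$ and $|z_n|\lesssim e^{-4\nu|n|}$, $\nu>0$. After a shift and a change of sign we may assume $z_0+z_1>0$. Set $b(\theta)=4\cos(2\pi\theta)-E_*-2$.

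We realize this equation in the continuum. Let $\chi$ be a Gevrey function of order~$2$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$. For $b$ bounded and $0<r\le\frac18$ small, define on $[-2r,2r]$
\[f_b(x)=x+\chi(\tfrac xr)\big(\tfrac x{1+bx}-x\big),\qquad y_b=(f_b')^{-\frac12},\qquad U_b=y_b''/y_b.\]
The functions $y_b$ and $f_by_b$ solve $y''=U_by$. They equal $1$ and $x$ for $x\le-r$, and they equal $1+bx$ and $x$ for $x\ge r$. So $U_b$ is supported in $[-r,r]$, and it turns the solution $c_0+c_1x$ into $c_0+(c_1+bc_0)x$. Differentiating in $b$ and taking a Wronskian, we find for this solution $y$ that
\begin{equation}\label{eq:dU}
\int(\partial_bU_b)\,y^2=c_0^2.
\end{equation}
We set
\[V_0^\theta(x)=\sum_{n\in\Z}U_{b(\theta_n)}(x-n),\qquad h_\theta=-\partial^2+V_0^\theta,\qquad E_0=\sup_\theta\|V_0^\theta\|_{L^\infty}+4.\]
A sum $\sum_nf(x-n,\theta_n)$ is the value at $(x,\theta+\alpha x)$ of the periodic function $(s,\theta')\mapsto\sum_nf(s-n,\theta'-\alpha(s-n))$. This defines $\tilde V_0$, which is Gevrey of order $2$ and hence lies in $\Gc^{1/4}$. All potentials below are lifted to $\T^6$ in the same way.

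Solutions of $h_\theta y=0$ are affine between the bumps, and the values of these affine pieces at the integers solve $\mathcal A_\theta a=E_*a$. Thus $z$ gives an exponentially decaying solution $\phi^\circ$ of $h_{\theta^\circ}\phi^\circ=0$ with $\phi^\circ(\frac12)>0$.

\begin{prop}\label{prop:modes}
There are $\tau_1>0$ and $0<r_0\le\frac14$ such that the following holds for all large $N$. On an interval $I$ of length $N^{-\tau_1}$ there are a smooth real function $e$, and real functions $\phi_\theta\in H^2(\R)$ supported in $[-N,N]$, such that for $\theta\in I$:
\begin{enumerate}[\rm(i)]
\item $|e(\theta)|\le1$ and $|e'(\theta)|\simeq1$;
\item $|\phi_\theta(x)|\lesssim e^{-\nu|x|}$, and $\phi_\theta(x)\simeq1$ for $|x-\frac12|\le r_0$;
\item $(h_\theta-e(\theta))\phi_\theta$ vanishes for $|x|\le N-1$ and has norm $\lesssim e^{-\nu N}$;
\item $\theta_n\notin I$ for $0<|n|\le2N$.
\end{enumerate}
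\end{prop}

\begin{proof}
For sequences and functions, write $|f|_s=\sup_xe^{s|x|}|f(x)|$.

\step1 If $\sum_nz_nf_n=0$, then $(\mathcal A_{\theta^\circ}-E_*)a=f$ has a solution, linear in $f$, with $|a|_{2\nu-1/N}\lesssim N^{\tau_0}|f|_{2\nu}$ for some $\tau_0$. Moreover $\sum_nz_n^2\sin(2\pi\theta_n^\circ)\ne0$.

Let $\hat a(x)=\sum_na_ne^{2\pi inx}$ and $\lambda=e^{2\pi i\theta^\circ}$. The equation becomes
\[2\lambda\hat a(x+\alpha)+2\bar\lambda\hat a(x-\alpha)-(2\cos2\pi x+E_*)\hat a(x)=\hat f(x).\]
The function $\psi=\hat z$ solves the homogeneous equation, and $\psi^*(x)=\psi(-x)$ solves it with $\lambda$ and $\bar\lambda$ exchanged. Hence
\[w_0=\lambda\psi(x+\alpha)\psi^*(x)-\bar\lambda\psi(x)\psi^*(x+\alpha)\]
is invariant under $x\mapsto x+\alpha$. It is therefore constant, equal to its mean $2i\sum_nz_n^2\sin(2\pi\theta_n^\circ)$. If it vanished, $\psi/\psi^*$ would be an eigenfunction of the rotation with eigenvalue $\bar\lambda^2$, which the choice of $\theta^\circ$ excludes. Now solve
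\[w_1(x)-w_1(x-\alpha)=\tfrac12\psi^*\hat f,\qquad\lambda w_2(x)-\bar\lambda w_2(x-\alpha)=\tfrac12\psi\hat f\]
by Fourier series. This is possible since $\int\psi^*\hat f=\sum_nz_nf_n=0$. The divisors are $\gtrsim\|n\alpha\|_\T$ and $\gtrsim\|2\theta^\circ+n\alpha\|_\T$, which causes the loss $N^{\tau_0}$. Substitution shows that $\hat a=(w_1\psi-\lambda w_2\psi^*)/w_0$ is a solution.

\step2 If $\int\phi^\circ f=0$, then $h_{\theta^\circ}y=f$ has a solution $y=\mathsf Rf$ with $|y|_{2\nu-1/N}+|y'|_{2\nu-1/N}\lesssim N^{\tau_0}|f|_{2\nu}$.

By variation of constants on each cell $[n-\frac12,n+\frac12]$, the equation is equivalent to $(\mathcal A_{\theta^\circ}-E_*)a=\mathsf Lf$. Here $\mathsf L$ is linear, local and bounded, and $y$ is recovered locally from $a$ and $f$. If $\sum_nz_n(\mathsf Lf)_n=0$, Step~1 gives a decaying solution, so $\int\phi^\circ f=0$. These two linear functionals of $f$ are therefore proportional, with a nonzero factor, and the claim follows. We may take $\mathsf R$ real.

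\step3 Conclusion.

For complex $t=\theta-\theta^\circ$ with $|t|\le cN^{-\tau_0}$, let $Z=V_0^\theta-V_0^{\theta^\circ}=O(|t|)$. Consider
\[y=\mathsf R\big[\one_{[-N,N]}(e-Z)(\phi^\circ+y)\big],\qquad e=\frac{\int_{-N}^N\phi^\circ Z(\phi^\circ+y)}{\int_{-N}^N\phi^\circ(\phi^\circ+y)}.\]
The norms $|\cdot|_{2\nu}$ and $|\cdot|_{2\nu-1/N}$ are comparable on $[-N,N]$. So this is a contraction on a small ball for $|\cdot|_{2\nu-1/N}$. The fixed point is analytic in $t$ and has size $\lesssim N^{\tau_0}|t|$, and $\phi^\circ+y$ solves $h_\theta\phi=e\phi$ on $[-N,N]$. By~\eqref{eq:dU},
\[e=e_1t+O\big(N^{\tau_0}|t|^2+e^{-\nu N}|t|\big),\qquad e_1=\|\phi^\circ\|^{-2}\sum_nb'(\theta_n^\circ)z_n^2,\]
and $e_1\neq0$ by Step~1. Take $I$ centered at $\theta^\circ$, take $\tau_1=\tau_0+\tau+1$, and cut $\phi^\circ+y$ off between $|x|=N-1$ and $|x|=N$. Then (i) follows from Cauchy's estimate, (ii) and (iii) are clear, and (iv) follows from the Diophantine condition.
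\end{proof}

\begin{lem}[Local simplicity]\label{lem:simple}
Let $\theta\in I$ and $y\in H^2(-N,N)$, and set $c_y=y(\frac12)/\phi_\theta(\frac12)$. For $1\le R\le N-1$,
\[\sup_{|x|\le R}|y-c_y\phi_\theta|\lesssim e^{CR}\big(\|(h_\theta-e(\theta))y\|+e^{-\nu N}\|y\|\big).\]
\end{lem}

\begin{proof}
The Wronskian $y'\phi_\theta-y\phi_\theta'$ vanishes at $-N$, and its derivative is $y(h_\theta-e)\phi_\theta-\phi_\theta(h_\theta-e)y$. It is thus bounded by the expression in parentheses, and so are the Cauchy data of $y-c_y\phi_\theta$ at $\frac12$. Gronwall's inequality concludes the proof.
\end{proof}

\section{Construction of the perturbation}\label{sec:constr}

\subsection{Parameters}
Let $\eta=\kappa^{-A'}$, where the integer $A'\ge1$ will be fixed in Section~\ref{sec:pf-th}. \emph{The constants $C$ never depend on $A'$}, while $\kappa$ is taken large depending on $A'$.

By the Diophantine condition, $\alpha$ has a continued fraction denominator $q$ with $e^{4\kappa^\sigma}\le q\le e^{C\kappa^\sigma}$. We set
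\begin{equation}\label{eq:par}
\ell=2q,\qquad\e=(\eta^3/\ell)^{\frac12},\qquad\mu=\eta^{10}/\ell,\qquad L=\kappa^3/\mu,\qquad\rho=\eta^{101}.
\end{equation}
Note that $\log\ell\lesssim\kappa$, and that every power of $\e$ is eventually smaller than every power of $\eta$. We apply Proposition~\ref{prop:modes} with $N\simeq\kappa^\sigma$ such that $e^{-\nu N}\le\ell^{-5}$; then $|I|\ge\kappa^{-C}$.

By Dirichlet's theorem there is $\delta=2\pi(j_1+j_2\alpha)$, with integers $|j_1|,|j_2|\le\kappa^C$, such that $\kappa^{-C}\le\delta\le|I|\kappa^{-2}$. We set
\[K=\lceil3\kappa/\delta\rceil\le\kappa^C,\qquad\Xi=(4K+1)L/\ell\le\kappa^C\eta^{-10}.\]

\subsection{The potential}
We use the following Gevrey cut-offs of order $2$, with values in $[0,1]$.
\begin{enumerate}[$\bullet$]
\item $\zeta$ is a fixed nonzero bump supported in $|x-\frac12|\le r_0$, and $\zeta_\kappa(x)=\zeta(\frac12+\kappa(x-\frac12))$.
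\item $\chi_I$ is supported in $I$ and equals $1$ on its middle half.
\item For $1\le m\le K$, $\chi_m$ is supported in $[\frac{m-1}K,\frac mK]$ and equals $1$ on its middle half.
\item For $1\le i\le1/\rho$, $\chi_i'$ is supported in the arc $[(i-1)\rho,i\rho]$ and equals $1$ except within $\rho^2$ of its endpoints.
\end{enumerate}
Let the $\ell g_i$ be independent standard Cauchy variables conditioned to lie in $[-\Xi,\Xi]$. Write $\vartheta_n=\vartheta+n\beta_1$ and $\vartheta_n'=\vartheta'+n\beta_2$, and define
\begin{align*}
W(x_1,x_2)&=\sum_n\zeta_\kappa(x_1-n)\chi_I(\theta_n)\sum_{m=1}^K\chi_m(\vartheta_n)\,2\cos(m\delta x_2),\\
g(x_1)&=\sum_n\zeta(x_1-n)\chi_I(\theta_n)\sum_ig_i\,\chi_i'(\vartheta_n').
\end{align*}
Then $|W|\le2$ and $|g|\le\Xi/\ell\le\e$. The potential is
\[V=V_0+g+\e W.\]
It is of the form (QP). Up to a translation in $\R^2$, the phase $\omega$ reduces to $(\theta,\vartheta,\vartheta')$.

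The lifts of $W$ and of $g/\e$ have $n$-th derivatives bounded by $\kappa^{C'(n+1)}n!^2$, with $C'$ depending on $A'$. Their Fourier coefficients are thus at most $\kappa^{C'}\exp(-(|\xi|\kappa^{-C'})^{1/2})$, after enlarging $C'$. For $\gamma\le\frac14$, their $\Gc^\gamma$ norms are then at most $\exp(\kappa^{5C'\gamma})$. Since $\e\le e^{-2\kappa^\sigma}$, choosing $5C'\gamma<\sigma$ gives, for all values of the $g_i$,
\begin{equation}\label{eq:gevrey}
\|\tilde V-\tilde V_0\|_{\Gc^\gamma}\le\exp(-\kappa^\sigma).
\end{equation}

\subsection{Fibration and ports}
The potential is periodic in $x_2$. In the Floquet fiber $k\in[0,\delta)$, the operator $\Lc$ acts on functions $u=(u_p)_{p\in k+\delta\Z}$ of $x=x_1$ as
\[H_0+\e W,\qquad H_0=\bigoplus_p(h_\theta+g+p^2).\]
Here $W$ is a real symmetric matrix potential with zero diagonal. We call the values of $p$ \emph{channels}. From now on, $H=H_0+\e W$ and $H_0$ denote the restrictions to the $4K+1$ channels $p=k+n\delta$, $|n|\le2K$, on the interval $[0,L]$, with Dirichlet conditions.

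Let $E\in\Ic=[E_0-1,\kappa^2+1]$. A channel is \emph{closed} if $p^2\ge E+E_0-2$, in which case $h_\theta+g+p^2-E\ge-\partial^2+1$. Otherwise it is \emph{open}, and then $|p|\le\kappa+1$.

Fix two intervals $I_\pm$ of length $|I|/10$, at distance at least $|I|/20$ from each other and from the set $\{\chi_I\ne1\}$. By the choice of $\delta$, there are channels $p_-<0<p_+$ with $E-p_\pm^2\in e(I_\pm)$. For an open channel $p$, let $\hat p=p_-$ if $p\ge0$ and $\hat p=p_+$ otherwise. Then $m(p)=|p-\hat p|/\delta$ belongs to $\{1,\dots,K\}$. The reflected channel $2\hat p-p$ is closed, because $(2\hat p-p)^2\ge4(E-1)$.

Split $[0,L]$ into \emph{boxes} $B$ of length $\ell$, and let $B^+$ be the union of $B$ with its two neighbors on each side. For a box $B$ and an open channel $p$, the \emph{port} $j=(B,p)$ is located at the first integer $n=n_j$ in the middle half of $B$ such that
\begin{equation}\label{eq:port}
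\theta_n\in I,\qquad|e(\theta_n)+\hat p^2-E|\le\frac1{\eta\ell},\qquad\chi_{m(p)}(\vartheta_n)=1,
\end{equation}
if there is one. There are at most $\Xi$ ports. They sit at distinct sites, they satisfy $\chi_I(\theta_{n_j})=1$, and they do not depend on $g$, $\vartheta'$ or $\beta_2$. We set
\[\zeta_j=\zeta(\cdot-n_j),\qquad\phi_j=\phi_{\theta_{n_j}}(\cdot-n_j),\qquad\varphi_j=\Big(\int\zeta_j\phi_j^2\Big)^{-\frac12}\zeta_j\phi_j,\qquad\Pi_j=|\varphi_j\rangle\langle\varphi_j|,\]
where $\phi_j$ and $\varphi_j$ are placed in the channel $\hat p$. The $\varphi_j$ are real, have disjoint supports, and satisfy $\|\varphi_j\|\le1$. Moreover $\Pi_j\phi_j=\zeta_j\phi_j$. By Proposition~\ref{prop:modes}(iv), the support of $\phi_j$ meets no bump of $W$ or $g$ other than those at $n_j$.

Let $g_j$ be the amplitude of the arc containing $\vartheta'_{n_j}$. Let $\mathsf O$ be the event that different ports have different arcs and that, at each port, the cut-off $\chi_i'$ of its arc equals $1$.

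We write $\langle\cdot\rangle$ for the average over $g$ and over uniformly distributed $k,E,\theta,\vartheta,\vartheta',\beta_1,\beta_2$. Under this average the $\vartheta_n$ are pairwise independent and uniform, and so are the $\vartheta_n'$. Hence
\begin{equation}\label{eq:O}
\langle\one_{\mathsf O^c}\rangle\lesssim\Xi^2\rho\le\kappa^C\eta.
\end{equation}

For two distinct channels $p,p'$ with fixed indices, the map $(k,E)\mapsto(E-p^2,E-p'^2)$ is injective with Jacobian at least $2\delta$. So for every $\Phi\ge0$,
\begin{equation}\label{eq:two}
\frac1{\delta|\Ic|}\iint\Phi(E-p^2,E-p'^2)\,dk\,dE\le\kappa^C\iint_{|s|,|s'|\le C\kappa^2}\Phi(s,s')\,ds\,ds'.
\end{equation}
We will combine this with the following elementary bounds, where $h$ is $h_\theta$ or $h_\theta+g$ on $[0,L]$ and $Q$ is an interval:
\begin{equation}\label{eq:one}
\int_{|s|\le C\kappa^2}\Big(\frac1{|h-s|+1/\ell}+\frac\e{(h-s)^2+\e^2}\Big)ds\le\frac{\kappa^C}{h+E_0},\qquad\tr\frac{\one_Q}{h+E_0}\le|Q|.
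\end{equation}
Likewise, for $H$ with or without $g$, and with or without the truncation of channels,
\begin{equation}\label{eq:weyl}
\int_\Ic\|(H-E-i\mu)^{-1}\|_\HS^2\,dE\le\kappa^CL/\mu.
\end{equation}

\section{Schr\"odinger flow}\label{sec:flow}

\subsection{Main estimate and structure of the proof}
For a covariant operator $Y$ on $L^2(\R^2)$, let $\Tc(|Y|^2)=\E\big[\|Y\one_{[0,1]^2}\|_\HS^2\big]$ be the trace per unit area. Set
\[\Dc=\mu^3\int_\Ic\Tc\big(|[x_1,(\Lc-E-i\mu)^{-1}]|^2\big)\,dE.\]
This quantity measures the squared velocity along $x_1$ on the time scale $1/\mu$. It depends on $\beta$ and on the amplitudes $g_i$.

\begin{prop}\label{prop:main}
We have $\langle\Dc\rangle\le\kappa^C\eta$.
\end{prop}

Let $X$ be a smooth staircase: $X(0)=0$, and $X'\ge0$ is $1$-periodic, has mean $1$, and is supported in $\Z+[\frac1{16},\frac18]$. Thus $X$ is constant on every bump of $W$ and of $g$. We call an operator $H'=H+\sum_j\omega_j\Pi_j$ with $\im\omega_j\le0$ \emph{admissible}, and we associate with it
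\begin{gather*}
G=(H'-E-i\mu)^{-1},\qquad\Gamma=\mu-\sum_j(\im\omega_j)\Pi_j,\\
S=1+2i\Gamma^{\frac12}G\Gamma^{\frac12},\qquad\Ec(H')=\|[X,S]\|_\HS^2.
\end{gather*}
Since $\im G=G\Gamma G^*=G^*\Gamma G$, the scattering matrix $S$ is unitary.

Proposition~\ref{prop:main} follows from five lemmas. The first reduces it to the finite strip, and the second collects the properties of $S$.

\begin{lem}[Reduction to a finite strip]\label{lem:red}
We have $\langle\Dc\rangle\le\kappa^C\big(L^{-2}\langle\Ec(H)\rangle+\e\big)$.
\end{lem}

\begin{lem}[Scattering matrix]\label{lem:S}
Let $H'$ be admissible. Let $Y$ satisfy $Y'=X'\one_U$, where $U$ is a union of boxes, and set $v_Y=i[-\partial^2,Y]$.
\begin{enumerate}[\rm(i)]
\item $S^*[Y,S]=2\,\Gamma^{\frac12}G^*v_YG\Gamma^{\frac12}$.
\item $\|[Y,S]\|_1\le\kappa^C|U|$. In particular $\Ec(H')\le\kappa^CL^2$.
\item If the $\omega_j$ are independent real Cauchy variables with centers $a_j$ and scale $s$, the mean of $\Ec(H+\sum_j\omega_j\Pi_j)$ is at most $\Ec(H+\sum_j(a_j-is)\Pi_j)$.
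\end{enumerate}
\end{lem}

The third lemma replaces the random amplitudes by absorption at the ports.

\begin{lem}[Comparison with absorbing ports]\label{lem:abs}
Let $H^\sharp=H-\sum_j(g_j+i/\ell)\Pi_j$. Then
\[\langle\Ec(H)\rangle\lesssim\langle\one_{\mathsf O}\,\Ec(H^\sharp)\rangle+\kappa^C\eta L^2.\]
\end{lem}

It remains to study the absorbing system. Let $\Lambda=|H_0-E|+1/\ell$, with components $\Lambda_p$. We call a box $B$ \emph{good} if the following hold.
\begin{enumerate}[\quad(G1)]
\item The port $(B,p)$ exists for every open channel $p$.
\item $|g_j|\le1/(\eta\ell)$ for every port in $B^+$.
\item $\e\|\Lambda^{-\frac12}W\one_Q\Lambda^{-\frac12}\|\le\eta$ for every interval $Q\subset B^+$ with endpoints in $\frac12\Z$.
\item $\tr(\one_{[n_j,n_j+1]}\Lambda_p^{-1})\le1/\eta$ for every port $j=(B,p)$.
\end{enumerate}

\begin{lem}[Most boxes are good]\label{lem:good}
For every box $B$, we have $\langle\one_{B\text{ is not good}}\rangle\le\kappa^C\eta$.
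\end{lem}

The last lemma says that, in a good box, a wave carrying a current must excite some port. We write $J_p=2\im(\bar u_pu_p')$ for the current in channel $p$, so that $\langle u,v_Yu\rangle=\int Y'\sum_pJ_p$.

\begin{lem}[Observability]\label{lem:obs}
Assume that $\mathsf O$ holds and that $B$ is good. For $u$ in the domain of $H$, set $f=(H-E)u$, $c_j=\langle\varphi_j,u\rangle$, and
\[\Nc_B=\|u\|_{B^+}+\ell\|f\|_{B^+},\qquad\Mc_B=\ell\|f\|_{B^+}+\max_{n_j\in B}|c_j|.\]
Then
\[\Big|\int_BX'\sum_pJ_p\Big|\le\kappa^C\Nc_B\big(\eta\Nc_B+\eta^{-3}\Mc_B\big).\]
\end{lem}

\subsection{Proof of Lemma~\ref{lem:red}: Reduction to a finite strip}
Let $G_\infty$ be the resolvent at $E+i\mu$ of the full fiber operator on $\R$. Let $G_L$ be the Dirichlet resolvent on $[0,L]$ with all channels. By the Floquet decomposition and stationarity, for every integer $n$,
\[\Dc=\mu^3\int_\Ic\int_0^\delta\E\big[\|[x,G_\infty]\one_{[n,n+1]}\|_\HS^2\big]\frac{dk}{2\pi}\,dE.\]
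Both resolvents satisfy $\|\partial G\|\lesssim\kappa/\mu$ and $\|G\one_{[n,n+1]}\|_\HS\le\kappa^C/\mu$. By the Combes--Thomas argument \cite{CT}, these bounds survive conjugation by $\exp(c\mu|x-n|/\kappa)$. Now $\mu L/\kappa=\kappa^2$ and $\mu\ge e^{-C\kappa}$. So for $\frac L3\le n\le\frac{2L}3$, replacing $G_\infty$ by $G_L$ changes the above Hilbert--Schmidt norm by at most $1$. Averaging over these $n$ gives
\begin{equation}\label{eq:red1}
\langle\Dc\rangle\le\kappa^C\mu^3\big(L^{-1}\langle\|[x,G_L]\|_\HS^2\rangle+1\big).
\end{equation}

Next, remove from $\e W$ the part $W'$ that couples the channels $|n|\le2K$ to the others. The resulting resolvent is $G'=G\oplus G^{\rm far}$, where $G$ is the resolvent of $H$. If $\Pi$ projects on the closed channels, then $W'=\Pi W'\Pi$. On the range of $\Pi$, the resolvent of the channel-diagonal operator has norm at most $1$ and squared Hilbert--Schmidt norm at most $\kappa^CL$. The resolvent identity then gives
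\[\|G_L\Pi\|\lesssim\e/\mu,\qquad\|\Pi G'\|_\HS^2\lesssim\kappa^CL+\e^2\|G'\|_\HS^2,\qquad\|G^{\rm far}\|_\HS^2\le\kappa^CL.\]
Since $G_L-G'=-G_LW'G'$ and $\e^2/\mu=\eta^{-7}$, we deduce from~\eqref{eq:weyl} that
\[\langle\|G_L-G\|_\HS^2\rangle\le\kappa^C\eta^{-21}L.\]
As $|x|\le L$, replacing $G_L$ by $G$ in~\eqref{eq:red1} costs $\kappa^C\eta^{-21}\mu^3L^2\le\e$. As $|x-X|\le1$, replacing $x$ by $X$ costs $\kappa^C\mu^2\le\e$. Finally, $\Ec(H)=4\mu^2\|[X,G]\|_\HS^2$ and $\mu=\kappa^3/L$.\qed

\subsection{Proof of Lemma~\ref{lem:S}: Scattering matrix}
Write $H'=H_{\rm re}-i(\Gamma-\mu)$ with $H_{\rm re}$ self-adjoint. The function $Y$ commutes with $\Gamma$ and with the $\Pi_j$, so $v_Y=i[H_{\rm re},Y]$. From $(H_{\rm re}-E)G=1+i\Gamma G$ we get
\[G^*[H_{\rm re},Y]G=YG-G^*Y-2iG^*\Gamma YG.\]
Expanding $S^*YS-Y$ now gives (i).

For (ii), let $\Theta=\one_{x>x_0}$, where $x_0$ lies in the support of $X'$. Any function in the range of $\Theta G(1-\Theta)$ solves the homogeneous equation on $(x_0,L)$. By dissipativity, it is determined by its value at $x_0$. So $\Theta S(1-\Theta)$ is a contraction of rank at most $4K+1$, and the same holds for $(1-\Theta)S\Theta$. Thus $\|[\Theta,S]\|_1\le8K+2$, and (ii) follows by integrating against $Y'(x_0)\,dx_0$.

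For (iii), let $v=v_X$. The operators $vG$ and $vG^*$ are Hilbert--Schmidt, and by (i),
\[\Ec=4\tr\big(v(\im G)v(\im G)\big)=2\tr(vGvG^*)-2\operatorname{Re}\tr(vGvG).\]
Fix all variables but one, say $\omega_j$. Since $H$ and the $\varphi_j$ are real, $G$ is complex symmetric. Hence $G=G_0+t(\omega_j)\,aa^T$, where $G_0$ is the value at $\omega_j=0$, $a=G_0\varphi_j$, and $t$ is bounded and holomorphic near the closed lower half-plane. The second trace is holomorphic in $\omega_j$. The first one is a harmonic function plus
\[|t|^2\,(a^*va)(a^Tv\bar a)=-|t|^2\,(a^*va)^2,\]
because $v$ is symmetric and purely imaginary. As $a^*va$ is real, $\Ec$ is bounded and superharmonic in $\omega_j$. The Cauchy law is the harmonic measure seen from $a_j-is$, so we conclude by treating the variables one at a time.\qed

\subsection{Proof of Lemma~\ref{lem:abs}: Comparison with absorbing ports}
By~\eqref{eq:O} and Lemma~\ref{lem:S}(ii), the event $\mathsf O^c$ contributes at most $\kappa^C\eta L^2$. We work on $\mathsf O$, which does not depend on $g$.

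\step1 Resampling.

Replace the amplitudes $g_j$ of the ports by independent copies $g_j'$. The new operator $H''$ has the same conditional law as $H$. Let $Z_j$ be the potential multiplying $g_j$ in the definition of $g$, and set $R_j=Z_j-\Pi_j$. Then
\[H''=H'+\sum_j(g_j'-g_j)R_j,\qquad H'=H+\sum_j(g_j'-g_j)\Pi_j.\]
There are at most $\Xi$ ports, so the joint law of the $g_j'$ is at most $(1+C/\Xi)^\Xi\lesssim1$ times a product of Cauchy laws of scale $1/\ell$. By Lemma~\ref{lem:S}(iii), the mean of $\Ec(H')$ over $g'$ is $\lesssim\Ec(H^\sharp)$.

Let $S'$ and $S''$ be the scattering matrices of $H'$ and $H''$. Since $\Ec(H'')\le2\Ec(H')+8L^2\|S''-S'\|_\HS^2$, it remains to prove
\begin{equation}\label{eq:SS}
\langle\one_{\mathsf O}\|S''-S'\|_\HS^2\rangle\le\kappa^C\eta.
\end{equation}
Let $G^0$ be the resolvent at $E+i\mu$ of $H$ with $g=0$. It does not depend on $\vartheta'$ or $\beta_2$. All amplitudes are bounded by $\Xi\eta^{-10}\mu$, so two applications of the resolvent identity give
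\[\|S''-S'\|_\HS\lesssim(\Xi\eta^{-10})^2\sum_j\mu\|R_jG^0\|_\HS.\]
We claim that, for each port,
\begin{equation}\label{eq:Rj}
\langle\one_{\mathsf O}\,\mu^2\|R_jG^0\|_\HS^2\rangle\le\kappa^C(\rho+\e).
\end{equation}
The left-hand side of~\eqref{eq:SS} is then at most $\kappa^C\Xi^6\eta^{-40}(\rho+\e)\le\kappa^C\eta^{-100}(\rho+\e)$, and~\eqref{eq:SS} follows from $\rho=\eta^{101}$.

\step2 Proof of~\eqref{eq:Rj}.

We split $R_j$ into three parts. The first consists of the bumps of $Z_j$ at sites $n\ne n_j$. Such a site satisfies $\|(n-n_j)\beta_2\|_\T\le\rho$, which has probability $2\rho$ in $\beta_2$. Since $n_j$ and $G^0$ do not depend on $\beta_2$, this part contributes at most $2\rho\mu^2\langle\|G^0\|_\HS^2\rangle\le\kappa^C\rho$, by~\eqref{eq:weyl}.

For the other two parts, let $G^{00}=\bigoplus_p(h_\theta+p^2-E-i\e)^{-1}$ on $[0,L]$. For any bounded $R$, the resolvent identity gives $\mu\|RG^0\|_\HS\lesssim\e\|RG^{00}\|_\HS$. So it suffices to bound the mean of $\|RG^{00}\|_\HS^2$ by $\kappa^C/\e$.

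The second part is $\zeta_j$ acting in the channels $p'\ne\hat p$. Once the channel indices are fixed, $n_j$ depends on $(k,E)$ only through $E-\hat p^2$. We apply~\eqref{eq:two} to the pair $(\hat p,p')$, integrate in $E-p'^2$ using~\eqref{eq:one}, and sum over the channel indices. This gives the required bound.

The third part is $\zeta_j-\Pi_j$ acting in the channel $\hat p$, and it annihilates $\phi_j$. Let $y=(h_\theta+\hat p^2-E-i\e)^{-1}f$. Then $\|y\|\le\|f\|/\e$, and $\|(h_\theta-e(\theta_{n_j}))y\|\le3\|f\|$ by~\eqref{eq:port}. By Lemma~\ref{lem:simple}, translated to $n_j$, the linear map $f\mapsto y-c_y\phi_j$ is bounded from $L^2$ to $L^\infty(n_j,n_j+1)$. As a map into $L^2(n_j,n_j+1)$, it therefore has Hilbert--Schmidt norm $\lesssim1$. Hence $\|(\zeta_j-\Pi_j)G^{00}\|_\HS\lesssim1$ in that channel.\qed

\subsection{Proof of Lemma~\ref{lem:good}: Most boxes are good}
We bound the probability that each condition fails.

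\emph{(G1).} The first two conditions in~\eqref{eq:port} hold when $\theta_n$ lies in a certain arc of length $\gtrsim1/(\eta\ell)$. Any $q$ consecutive points $\theta_n$ lie within $1/q$ of the points of a regular $q$-gon. So the middle half of $B$ contains $\gtrsim1/\eta$ such sites. For these sites, the events $\chi_{m(p)}(\vartheta_n)=1$ are pairwise independent, each with probability at least $1/(2K)$. By Chebyshev's inequality, the probability that none occurs is $\lesssim K\eta$. We then sum over $p$.

\emph{(G2).} There are $\lesssim K$ ports in $B^+$, and each violates the bound with probability $\lesssim\eta$.

\emph{(G3).} Fix an interval $Q$ and two distinct channels, and let $w=W_{pp'}\one_Q$. Then
\[\|\Lambda_p^{-\frac12}w\Lambda_{p'}^{-\frac12}\|_\HS^2=\tr(w\Lambda_p^{-1}w\Lambda_{p'}^{-1}).\]
By~\eqref{eq:two} and~\eqref{eq:one}, the average of this trace over $(k,E)$ is at most $\kappa^C\tr(w(h_\theta+g+E_0)^{-1}w)\le\kappa^C|Q|$. Since $W$ has zero diagonal, summing over pairs of channels gives
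\[\big\langle\|\Lambda^{-\frac12}W\one_Q\Lambda^{-\frac12}\|_\HS^2\big\rangle\le\kappa^C|Q|.\]
Each interval in (G3) is a union of $\lesssim\log\ell$ intervals from a fixed dyadic partition scheme of $B^+$, whose total length is $\lesssim\ell\log\ell$. By the Cauchy--Schwarz inequality,
\[\Big\langle\sup_Q\,\e^2\|\Lambda^{-\frac12}W\one_Q\Lambda^{-\frac12}\|^2\Big\rangle\le\kappa^C\e^2\ell=\kappa^C\eta^3.\]
We conclude by Markov's inequality.

\emph{(G4).} We have $p\ne\hat p$, and $n_j$ depends on $(k,E)$ only through $E-\hat p^2$. By~\eqref{eq:two} and~\eqref{eq:one}, the mean of the trace is at most $\kappa^C$. We conclude by Markov's inequality and a sum over $p$.\qed

\subsection{Proof of Lemma~\ref{lem:obs}: Observability}
Write $\Nc=\Nc_B$ and $\Mc=\Mc_B$.

\step1 Localization.

Let $\psi$ be the product of $u$ with a cut-off on scale $\ell$ that equals $1$ on $B$ and is supported in $B$ and its nearest neighbors. The Caccioppoli inequality gives $\|u'\|\lesssim\kappa\Nc$ on the support of the cut-off. Hence
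\begin{equation}\label{eq:loc1}
\|(H-E)\psi\|\lesssim\kappa\Nc/\ell,\qquad\|(H_0-E)\psi\|\lesssim\e\Nc.
\end{equation}
By (G3),
\begin{align*}
\|\Lambda^{\frac12}\psi\|&\le\|\Lambda^{-\frac12}(H_0-E)\psi\|+\ell^{-1}\|\Lambda^{-\frac12}\psi\|\\
&\le\ell^{\frac12}\|(H-E)\psi\|+\eta\|\Lambda^{\frac12}\psi\|+\ell^{-\frac12}\|\psi\|,
\end{align*}
and therefore
\begin{equation}\label{eq:loc2}
\|\Lambda^{\frac12}\psi\|\lesssim\kappa\ell^{-\frac12}\Nc.
\end{equation}
For a closed channel $p$, \eqref{eq:loc1} gives $\|\psi_p\|_{H^1}\lesssim\e\Nc$. Such a channel contributes only $O(\e^2\Nc^2)$ to the current. We now fix an open channel $p$, its port $j=(B,p)$, and $x_j=n_j+\frac12$.

\step2 The current in channel $p$ is almost constant on $B$.

We have $J_p'=-2\im\big(\bar u_p(f_p-\e(Wu)_p)\big)$. Integrate this from $x_j$ to a point $x\in B$ in the support of $X'$. Since $W$ vanishes between $\lfloor x\rfloor$ and $x$, we may use (G3) together with~\eqref{eq:loc2}. This gives
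\begin{equation}\label{eq:J1}
\ell|J_p(x)-J_p(x_j)|\lesssim\Nc\Mc+\eta\kappa^2\Nc^2.
\end{equation}

\step3 The current is controlled by the amplitude at the port.

By (G4) and~\eqref{eq:loc2}, we have $\|u_p\|_{[n_j,n_j+1]}\lesssim\kappa(\eta\ell)^{-1/2}\Nc$. With~\eqref{eq:loc1} and the Sobolev embedding, this yields
\begin{equation}\label{eq:du}
|u_p'(x_j)|\lesssim\kappa^3(\eta\ell)^{-\frac12}\Nc.
\end{equation}
Let $\mathsf m$ be the mean of $u_p$ with respect to the positive weight $\zeta_\kappa(\cdot-n_j)\phi_j$. This weight has mass $\simeq1/\kappa$ and is supported in $|x-x_j|\le\frac1{4\kappa}$. On that interval, $u_p$ differs by $O(\e\Nc)$ from the solution of the homogeneous equation of channel $p$ with the same Cauchy data at $x_j$. That equation is real, with coefficients bounded by $2\kappa^2$. Hence
\[\mathsf m=m_1u_p(x_j)+m_2u_p'(x_j)+O(\e\Nc),\]
where $m_1\ge\frac12$ and $m_2$ are real. Taking the imaginary part of $\bar{\mathsf m}\,u_p'(x_j)$, we obtain
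\begin{equation}\label{eq:J2}
|J_p(x_j)|\lesssim(|\mathsf m|+\e\Nc)\,|u_p'(x_j)|.
\end{equation}

\step4 The equation of the port.

Test the equation of channel $\hat p$ against $\phi_j$. On the support of $\phi_j$ we have $g=g_j\zeta_j$, and $W$ couples $\hat p$ only to $p$ and to the closed channel $2\hat p-p$. The latter contributes $O(\e^2\Nc)$. Using~\eqref{eq:port}, (G2), and Proposition~\ref{prop:modes}(iii), we find
\[\e\kappa^{-1}|\mathsf m|\lesssim\|f\|_B+\frac{|\langle\phi_j,u\rangle|+|c_j|}{\eta\ell}+\e^2\Nc.\]
By~\eqref{eq:loc1}, the norm of $(h_\theta-e(\theta_{n_j}))u_{\hat p}$ on $[n_j-N,n_j+N]$ is $\lesssim\e\Nc$. Lemma~\ref{lem:simple} with $R=c\log(1/\e)$, for $c$ small, shows that $u_{\hat p}$ is within $O(\e^{1/2}\Nc)$ of a multiple of $\phi_j$ on $|x-n_j|\le R$. Together with the decay of $\phi_j$, this gives $|\langle\phi_j,u\rangle|\lesssim|c_j|+\e^c\Nc$. Therefore
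\[|\mathsf m|\lesssim\kappa\Big(\frac{\Mc}{\eta\e\ell}+\e\Nc\Big).\]
Insert this and~\eqref{eq:du} into~\eqref{eq:J2}, and recall that $\e\ell^{1/2}=\eta^{3/2}$. The result is
\[\ell|J_p(x_j)|\lesssim\kappa^4\Nc\big(\eta^{-3}\Mc+\eta\Nc\big).\]
Since $\int_BX'=\ell$, the lemma follows from~\eqref{eq:J1} after summing over the channels.\qed

\subsection{Proof of Proposition~\ref{prop:main}}
Work on $\mathsf O$, and let $G$, $\Gamma$ and $S$ correspond to $H^\sharp$. Write $X=X_1+X_2$, where $X_1'$ is supported in the good boxes and $X_2'$ in the others.

Let $\|\xi\|=1$ and $u=G\Gamma^{1/2}\xi$. Then $\|\Gamma^{1/2}u\|\le1$, so $\|u\|^2\le1/\mu$ and $\sum_j|c_j|^2\le\ell$. Moreover,
\[f=(H-E)u=\Gamma^{\frac12}\xi+i\mu u+\sum_j(g_j+i/\ell)c_j\varphi_j,\qquad\|\Gamma^{\frac12}\xi\|^2\le2/\ell.\]
Using (G2) and summing over good boxes, we get
\[\sum_B\Mc_B^2\lesssim\ell\eta^{-2}=\eta^8/\mu,\qquad\sum_B\Nc_B^2\lesssim1/\mu.\]
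By Lemma~\ref{lem:obs} and the Cauchy--Schwarz inequality, $|\langle u,v_{X_1}u\rangle|\le\kappa^C\eta/\mu$. Since $S^*[X_1,S]$ is self-adjoint, Lemma~\ref{lem:S}(i) then gives $\|[X_1,S]\|\le\kappa^C\eta L$.

Let $\mathsf b\in[0,1]$ be the proportion of boxes that are not good. By Lemma~\ref{lem:S}(ii),
\[\Ec(H^\sharp)\le2\|[X_1,S]\|\,\|[X_1,S]\|_1+2\|[X_2,S]\|_1^2\le\kappa^CL^2(\eta+\mathsf b).\]
Lemma~\ref{lem:good} gives $\langle\mathsf b\rangle\le\kappa^C\eta$. The proposition now follows from Lemmas~\ref{lem:abs} and~\ref{lem:red}.\qed

\subsection{Proof of Theorem~\ref{th}}\label{sec:pf-th}
The exponent $C$ in Proposition~\ref{prop:main} does not depend on $A'$. So we can fix $A'$ such that $\langle\Dc\rangle\le\kappa^{-A-3}$, and then fix $\gamma$ such that~\eqref{eq:gevrey} holds. By Markov's inequality, the set of $\beta$ for which the mean of $\Dc$ over $g$ exceeds $\kappa^{-A-1}$ has measure at most $\kappa^{-2}$. By the Borel--Cantelli lemma, for almost every $\beta$ and all large $\kappa$, some choice of the amplitudes $g_i$ gives $\Dc\le\kappa^{-A-1}$. We let $\tilde V_\kappa$ be the corresponding potential.

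Left and right multiplication by $\Lc$ are commuting self-adjoint operators on the Hilbert space of covariant operators with squared norm $\Tc(|\cdot|^2)$; see \cite{BGKS}. Hence there is a positive measure $\mathfrak m$ on $\R^2$ such that
\[\Tc\big(|f_1(\Lc)Pf_2(\Lc)|^2\big)=\iint|f_1(E_1)|^2|f_2(E_2)|^2\,d\mathfrak m.\]
Let $Y=\bar P^t\one_{[E_0,\kappa^2]}(\Lc)$ and $z=E+i\mu$. Since $[x_1,\Lc]=2iP$, we have
\begin{align*}
\Tc(|Y|^2)&=\iint\one_{[E_0,\kappa^2]}(E_2)\,\frac{4\sin^2(t(E_1-E_2)/2)}{t^2(E_1-E_2)^2}\,d\mathfrak m,\\
\Dc&=\iint\Big(\int_\Ic\frac{4\mu^3\,dE}{|E_1-z|^2|E_2-z|^2}\Big)d\mathfrak m.
\end{align*}
Let $t\ge1/\mu$ and $E_2\in[E_0,\kappa^2]$. The first integrand is $\lesssim\mu^2/(\mu^2+(E_1-E_2)^2)$. The second is bounded below by a multiple of the same quantity, as one sees by restricting to $|E-E_2|\le\mu$. Therefore
\begin{equation}\label{eq:trace}
\Tc(|Y|^2)\lesssim\kappa^{-A-1}\qquad\text{for all }t\ge1/\mu,
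\end{equation}
and $1/\mu\le\exp(C\kappa^\sigma)$. Let $Y_k$ be the operator on $L^2(\T^6)$ defined like $Y$ from $\Lc_k$ and from $P_k=k_1-i(F\nabla)_1$. The stationary Floquet--Bloch fibration \cite[Section~3.1]{DGS} gives
\begin{equation}\label{eq:fib}
\E\big[\|Yu\|^2\big]=\int|\hat u(k)|^2\|Y_k1\|^2\,d^*k,\qquad\Tc(|Y|^2)=\int\|Y_k1\|^2\,d^*k.
\end{equation}
Together with~\eqref{eq:trace}, this proves~\eqref{eq:main}.\qed

\subsection{Proof of Corollary~\ref{cor1}}
Let $Z=\one_{\R\setminus[E_0,\kappa^2]}(\Lc)\,\one_{[\kappa^2/16,\kappa^2/4]}(-\triangle)$ and $E_c=\frac5{32}\kappa^2$. Then
\[\|(\Lc-E_c)Z-Z(-\triangle-E_c)\|\le\|V\|_{L^\infty}.\]
We have $|-\triangle-E_c|\le\frac3{32}\kappa^2$ on the second spectral set in $Z$, while $|\Lc-E_c|\ge\frac4{32}\kappa^2$ on the first. It follows that $\|(\Lc-E_c)Z\|\lesssim1$, and so $\|(\Lc+E_0)^{1/2}Z\|\lesssim1/\kappa$. Since $P^2\le\Lc+E_0$, we get $\|\bar P^tZ\|\lesssim1/\kappa$ for all $t$. Combined with~\eqref{eq:main}, this gives
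\begin{equation}\label{eq:Pu}
\E\big[\|\bar P^tu^\circ\|^2\big]\lesssim\kappa^{-2}\qquad\text{for }t\ge T_\kappa.
\end{equation}
The first claim follows from the identity $x_1u^t=e^{-it\Lc}(x_1+2t\bar P^t)u^\circ$.

For the second claim, let $U^t=e^{-it\Omega(-i\nabla)}u^\circ$. Then $\langle U^t,PU^t\rangle\ge\kappa/8$ and $\|PU^t\|\le\kappa/2$, while $\|Pu^t\|\le\kappa/2+C$ by conservation of energy. If $\|u^t-U^t\|\le\frac1{10}$ on $[0,T_\kappa]$, then $\langle u^t,Pu^t\rangle\ge\kappa/50$ on that interval. This implies $\|\bar P^{T_\kappa}u^\circ\|\ge\kappa/50$. By~\eqref{eq:Pu}, this event has probability $\lesssim\kappa^{-4}$.\qed

\subsection{Proof of Corollary~\ref{cor2}}
Let $k$ belong to the set in question, and let $E$ be the corresponding eigenvalue. Let $\psi_0$ be the projection of $1$ on the eigenspace. Then $a=\|\psi_0\|^2\in[0.99,1]$ and $\psi_0=a+\psi^\perp$, where $\psi^\perp$ has mean zero and $\|\psi^\perp\|\le\frac1{10}$. Testing the eigenvalue equation against $1$ gives $|E-|k|^2|\lesssim1$. In particular $E\in[E_0,\kappa^2]$ and $\|P_k\psi_0\|\le|k|+C$. Hence, for $|k|$ larger than a constant,
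\[|\langle\psi_0,P_k\psi_0\rangle|\ge a^2|k_1|-\tfrac1{10}(|k|+C)\ge1.\]
By the mean ergodic theorem, $\langle\psi_0,Y_k1\rangle\to\langle\psi_0,P_k\psi_0\rangle$ as $t\to\infty$. So $\liminf_{t\to\infty}\|Y_k1\|\ge1$. By Fatou's lemma, \eqref{eq:trace} and~\eqref{eq:fib}, the set of $k$ with this last property has measure $\lesssim\kappa^{-A}$.\qed

\end{document}
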